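\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\Gm}{\mathbb{G}_{\mr{m}}}
\newcommand{\Gml}{\mathbb{G}_{\mr{m,log}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title[Extending tamely ramified strict 1-motives: a short proof]
{A short proof that tamely ramified strict 1-motives extend to k\'et log 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

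\begin{document}

\begin{abstract}
Zhao proved that tamely ramified strict 1-motives over a complete discrete
valuation field are equivalent to k\'et log 1-motives over its valuation ring.
We give a short proof, which uses no duality theory, no biextensions and no
Kummer flat cohomology. Existence of extensions comes from the divisor of a
rational section of a line bundle, uniqueness from evaluation on the log affine
line, and the rest from Abhyankar's lemma and Galois descent of sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Notation and conventions}

Throughout, $K$ is a complete discrete valuation field, $R$ its valuation ring,
$k$ its residue field and $\pi$ a uniformizer. Nothing is assumed about $k$. For
a finite extension $L/K$ with valuation ring $R_L$, we write $S_L$ for
$\Spec R_L$ with the log structure of the closed point, and we put $S=S_K$. A
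\emph{tame} extension is a finite tamely ramified extension. A tower or a
composite of tame extensions lies in a tame Galois extension.

A \emph{sheaf over $S$} is a sheaf for the Kummer \'etale (k\'et) topology on
the category $(\mr{fs}/S)$ of fs log schemes over $S$. Fiber products are taken
in this category. The log structure of $U$ is written $\mc{M}_U$, and
$\Gml(U)=\Gamma(U,\mc{M}_U^{\mr{gp}})$. Unless another log structure is
specified, an $R$-scheme carries the one pulled back from $S$. A morphism in
$(\mr{fs}/S)$ to an $R$-scheme is then just a morphism of the underlying
$R$-schemes. The word ``\'etale'' alone means strict \'etale.

\section{Introduction}\label{sec1}

A 1-motive over $K$, in the sense of Deligne \cite[\S10]{del}, is a complex
$M_K=[Y_K\to G_K]$ in degrees $-1$ and $0$, formed by a lattice and a
semi-abelian variety. We say that $Y_K$ has good reduction if it extends to a
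lattice over $R$, and that $G_K$ has good reduction if it extends to an
extension of an abelian scheme by a torus over $R$. We say that $G_K$ has
semi-stable reduction if the identity component of its N\'eron model is
semi-abelian. The 1-motive is \emph{strict} if $G_K$ has potentially good
reduction \cite[Def.~4.2.3]{ray}. It is \emph{tamely ramified} if, for some tame
$L/K$, the reduction of $Y_L$ is good and that of $G_L$ is semi-stable.

Our purpose is to give a simpler proof of the main theorem of \cite{zha}. The
definition of a k\'et log 1-motive is recalled in Section \ref{sec2}.

\begin{thm}[Zhao {\cite[Thm.~1.1]{zha}}; see also Theorem \ref{thm3.1}]\label{thm1.1}
Every tamely ramified strict 1-motive $M_K$ over $K$ is the generic fiber of a
k\'et log 1-motive $M^{\log}$ over $S$, unique up to a unique isomorphism
inducing the identity of $M_K$. The functor $M_K\mapsto M^{\log}$ is an
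equivalence between tamely ramified strict 1-motives over $K$ and k\'et log
1-motives over $S$.
\end{thm}

We first review the earlier work. The proof in \cite{zha} takes a 1-motive apart
into two lattices, a pair of dual abelian varieties, two homomorphisms and a
trivialization of a pull-back of the Poincar\'e biextension. It extends each
piece by descent from a tame extension and then reassembles the pieces. For this
it develops duality for k\'et abelian schemes and a description of k\'et log
1-motives and their morphisms by biextensions. These rest on the Kummer flat
topology, on Kato's logarithmic Hilbert 90, and on his computation of the first
higher direct image of $\Gm$ from the Kummer sites to the classical ones.

Two later papers contain analogues of the semi-stable case. Inoue
\cite[\S3]{ino} identifies degeneration data over a complete regular local ring
with log 1-motives, again in the language of biextensions. Nguyen-Dang, Shen and
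Zhao \cite[Thm.~3.19]{nsz} identify strict semi-stable rigid analytic 1-motives
with log formal 1-motives. They do so by comparing homomorphisms between
logarithmic enlargements, and homomorphisms from lattices to these, with their
non-logarithmic counterparts. Proposition \ref{prop3.1} below is the algebraic
form of that comparison.

Our proof keeps the semi-abelian part $G$ in one piece. It has three
ingredients.
\begin{enumerate}[(1)]
\item A k\'et extension of $B$ by $T$ becomes a scheme after a tame base change.
This is Abhyankar's lemma, applied once to $S$ and once to $B$. It takes the
place of the cohomological comparison of extension groups in
\cite[Prop.~2.1]{zha}.
\item If $G$ is an extension of an abelian scheme by $\Gm^r$, and $V$ is smooth
over $R$ with integral special fiber, then $G(V_K)=G(V)\oplus\pi^{\Z^r}$. Taking
$V=S$ extends the map $Y_K\to G_K$. Taking for $V$ another such group scheme
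extends the morphisms.
\item The sheaf $\Gml$ is generated by the coordinate of the log affine line,
whose log structure is trivial on a dense open set. Hence a homomorphism
$G_{\log}\to G'_{\log}$ is determined by its generic fiber.
\end{enumerate}
One application of Galois descent then gives the theorem.

What is new is the shorter route and not these tools. Descent along $S_L\to S$
is already the basic idea of \cite{zha}. Abhyankar's lemma in its logarithmic
form is standard: see \cite[Prop.~2.15]{niz}, which \cite{zha} applies to covers
of $S$, and \cite[\S2.1]{ino} for a similar statement on vector bundles. The
formula in (2) is a form of the construction of N\'eron models in
\cite[\S10.1]{blr}, and for $V=S$ it underlies Raynaud's decomposition
\cite[\S4.5]{ray}. The equality $\Hom(G,G')=\Hom(G_{\log},G'_{\log})$, which we
obtain from (2) and (3), is due to Kajiwara, Kato and Nakayama over a general
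base \cite[Prop.~2.5]{kkn}. We prove (1), (2) and (3) in full, and we use no
result of \cite{zha}.

Section \ref{sec2} contains the definitions, the foundational facts that we
quote, and the proof of (1). Section \ref{sec3} contains the proofs of (2), (3)
and Theorem \ref{thm1.1}.

\section{K\'et log 1-motives}\label{sec2}

\subsection{Definitions and standard facts}

The first two definitions are those of \cite[\S2.1]{zha}, which adapts
\cite[\S2]{kkn}.

\begin{defn}
An abelian sheaf over $S$ is a \textbf{k\'et lattice}, a \textbf{k\'et torus} or
a \textbf{k\'et abelian scheme} if, on some k\'et cover of $S$, it is
represented by a lattice, a torus or an abelian scheme respectively.
\end{defn}

Let $0\to T\to G\to B\to0$ be an exact sequence of abelian sheaves over $S$,
with $T$ a k\'et torus and $B$ a k\'et abelian scheme. Put
\[
X=\mc{H}om(T,\Gm),\qquad T_{\log}=\mc{H}om(X,\Gml),
\]
and let $G_{\log}$ be the push-out of $G\hookleftarrow T\hookrightarrow
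T_{\log}$. Thus $G$ and $T_{\log}$ are subsheaves which generate $G_{\log}$, and
\begin{equation}\label{eq2.1}
0\to T_{\log}\to G_{\log}\to B\to0
\end{equation}
is exact. The construction is functorial in the pair $T\subset G$ and commutes
with base change. If $T=\Gm^r$, then $T_{\log}=\Gml^r$.

\begin{defn}
A \textbf{k\'et log 1-motive} over $S$ is a complex
$M=[Y\xrightarrow{u}G_{\log}]$ with $Y$ a k\'et lattice and $G$ as above.
Morphisms are all homomorphisms of complexes of abelian sheaves.
\end{defn}

We give a name to the case to which everything will be reduced.

\begin{defn}
A \textbf{standard group} over $R$ is a commutative group scheme which is an
extension of an abelian scheme by $\Gm^r$, for some $r\geq0$. A k\'et log
1-motive $[Y\to G_{\log}]$ is \textbf{standard} if $Y$ is constant and
$0\to T\to G\to B\to 0$ is such an extension. A 1-motive $[Y_K\to G_K]$ is
\textbf{standard} if $Y_K$ is constant and $G_K$ is the generic fiber of a
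standard group.
\end{defn}

Besides \'etale descent and the elementary properties of log schemes, we use the
following facts.
\begin{enumerate}[(F1)]
\item Representable functors and $\Gml$ are k\'et sheaves
\cite[\S2]{ill}, \cite[Thms.~3.1, 3.2]{kat}.
\item For $E/K$ tame, $S_E\to S$ is a k\'et cover. If $L/K$ is tame Galois and
contains $E$, then $S_E\times_SS_L$ is the disjoint union of copies of $S_L$
indexed by the $K$-embeddings $E\to L$ \cite[4.7]{ill}. In particular $S_L\to S$
is a k\'et torsor under $\Gal(L/K)$.
\item For an abelian scheme $B$ and a smooth scheme $V$ over $R$, we have
$B(V)=B(V_K)$ \cite[\S1.2, Prop.~8]{blr}.
\item Over a discrete valuation ring, a semi-abelian scheme is determined by its
generic fiber. It is an extension of an abelian scheme by a torus if its two
fibers have the same toric rank \cite[Ch.~I, 2.7 and 2.11]{fc}.
\end{enumerate}
Fact (F4) serves only to restate the hypothesis of the theorem, in Lemma
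\ref{lem2.2}.

\subsection{K\'et log 1-motives after a tame base change}

\begin{lem}[Abhyankar's lemma]\label{lem2.1}
Let $V$ be an $R$-scheme of finite type and $U\to V$ a k\'et cover. There is a
tame Galois extension $L/K$ such that $U\times_SS_L\to V\times_SS_L$ has
sections \'etale locally on the target. If $V=S$, we can choose $L$ so that it
has a global section.
\end{lem}

\begin{proof}
For $e$ invertible in $R$, put $V_e=V\times_SS_{K(\pi^{1/e})}$. We claim that
each geometric point $x$ of $U$ has an \'etale neighborhood $U'$ with an \'etale
$V$-morphism to some $V_e$. If $x$ lies over $K$, the log structures are trivial
near $x$, and $e=1$ works. Otherwise $(\mc{M}_U/\mc{O}_U^\times)_x$ is a sharp
fs monoid which is Kummer over $\N$. It is therefore $\frac1e\N$, and $e$ is
invertible in $k$ because $U\to V$ is log \'etale. Units of the strictly
henselian ring $\mc{O}_{U,x}$ have $e$-th roots. So on an \'etale neighborhood
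$U'$ of $x$ there is a chart $\N\to\mc{M}_{U'}$, $1\mapsto\tau$, with
$\tau^e=\pi$. The section $\tau$ defines a strict morphism $U'\to V_e$. Both
sides are log \'etale over $V$, so this morphism is \'etale, as claimed.

As $V_e\to V$ is finite and flat, each $U'$ has open image in $V$. Hence
finitely many of the $U'$ form a k\'et cover of $V$. Let $L$ be generated by all
$e$-th roots of $\pi$, for the finitely many $e$ which occur. By (F2),
$V_e\times_SS_L$ is a disjoint union of copies of $V\times_SS_L$. So the
$U'\times_SS_L$ form an \'etale cover of $V\times_SS_L$, and each of them maps
to $U\times_SS_L$.

Finally, an \'etale cover of the henselian trait $S_L$ acquires a section over a
finite unramified extension of $L$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop2.1}
Every k\'et log 1-motive over $S$ becomes standard over $S_L$ for some tame
Galois extension $L/K$.
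\end{prop}

\begin{proof}
We may replace $K$ by a tame extension at any stage. By Lemma \ref{lem2.1} with
$V=S$, we may assume that $Y$ is constant, $T=\Gm^r$ and $B$ is an abelian
scheme. The epimorphism of sheaves $G\to B$ has a section over a k\'et cover of
the scheme $B$. By Lemma \ref{lem2.1} with $V=B$, we may assume that it has a
section over an \'etale cover $W\to B$. The sheaf $G$ is then obtained from
$\Gm^r\times W$ by gluing along a cocycle in $\Gm^r(W\times_BW)$. By \'etale
descent, the same cocycle defines a scheme which is a $\Gm^r$-torsor over $B$,
and by (F1) this scheme represents $G$. It is a group scheme by Yoneda's lemma.
\end{proof}

\subsection{The generic fiber}\label{subsec2.3}

\begin{lem}\label{lem2.2}
A 1-motive $M_K=[Y_K\to G_K]$ is tamely ramified and strict if and only if $M_L$
is standard for some tame Galois extension $L/K$.
\end{lem}

\begin{proof}
A standard group is the identity component of the N\'eron model of its generic
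fiber (\cite[\S10.1]{blr}, or Remark \ref{rmk3.1} below). This proves ``if''.

Conversely, choose a tame $L/K$ such that $Y_L$ has good reduction and $G_L$ has
a semi-abelian model $\mc{G}$ over $R_L$. Over a finite extension of $L$, it
also has a model which is an extension of an abelian scheme by a torus. By (F4)
that model is the base change of $\mc{G}$. So $\mc{G}$ has constant toric rank,
and by (F4) it is itself such an extension. A finite unramified extension of $L$
splits its torus and makes $Y_L$ constant. Now take the Galois closure over $K$.
\end{proof}

The \textbf{generic fiber} $F_K$ of a sheaf $F$ over $S$ is its restriction to
$K$-schemes with trivial log structure. The k\'et covers of such a scheme are
its \'etale covers. Hence $F\mapsto F_K$ is an exact functor to sheaves on the
big \'etale site of $K$, and it commutes with finite extensions of $K$.

Let $M=[Y\to G_{\log}]$ be a k\'et log 1-motive over $S$. If $M$ is standard,
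then $(G_{\log})_K=G_K$ because $(\Gml)_K=\Gm$, and $M_K$ is a standard
1-motive. In general this holds over a tame Galois extension, by Proposition
\ref{prop2.1}. Galois descent is effective for lattices, and for semi-abelian
varieties because they are quasi-projective. Therefore $M_K=[Y_K\to G_K]$ is a
1-motive over $K$. It is tamely ramified and strict by Lemma \ref{lem2.2}.

\begin{rmk}
The same descent shows that the restriction of $M$ to all fs log schemes over
$K$ is the complex $[Y_K\to(G_K)_{\log}]$ induced by $M_K$. So $M_K$ is the
1-motive written $M\times_S\Spec K$ in \cite{zha}.
\end{rmk}

\section{Extending tamely ramified strict 1-motives}\label{sec3}

We prove Theorem \ref{thm1.1} in the following form. The functor
$M_K\mapsto M^{\log}$ is a quasi-inverse of the functor below, and the
uniqueness of $M^{\log}$ follows from full faithfulness.

\begin{thm}\label{thm3.1}
The functor $M\mapsto M_K$ is an equivalence from the category of k\'et log
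1-motives over $S$ to the category of tamely ramified strict 1-motives over $K$.
\end{thm}

\subsection{Extending standard 1-motives}

In this subsection $G$ and $G'$ are standard groups over $R$, with tori
$T=\Gm^r$, $T'=\Gm^{r'}$ and abelian quotients $B$, $B'$. For $n\in\Z^r$ put
$\pi^n=(\pi^{n_1},\dots,\pi^{n_r})\in T(K)$. Group laws are written additively.
Recall that a morphism from a flat $R$-scheme to a separated one is determined
by its generic fiber. In particular $G(V)\subset G(V_K)$ for $V$ flat over $R$.

\begin{lem}\label{lem3.1}
Let $V$ be a smooth $R$-scheme of finite type with integral special fiber $V_k$.
For each $g\in G(V_K)$ there is a unique $n\in\Z^r$ such that $g-\pi^n\in G(V)$.
\end{lem}

\begin{proof}
By (F3), the image of $g$ in $B(V_K)$ extends uniquely to a morphism $b:V\to B$.
The $\Gm^r$-torsor $b^*G$ amounts to $r$ line bundles
$\mc{L}_1,\dots,\mc{L}_r$ on $V$, and $g$ amounts to a generator $g_i$ of each
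$\mc{L}_i|_{V_K}$. The point $g-\pi^n$ lies in $G(V)$ exactly when
$\pi^{-n_i}g_i$ extends to a generator of $\mc{L}_i$ for every $i$. As $V$ is
regular, this means $\mr{div}(g_i)=n_i\,\mr{div}(\pi)$. Now $\mr{div}(\pi)$ is
the prime divisor $V_k$, and $\mr{div}(g_i)$ is supported on $V_k$. So exactly
one integer $n_i$ satisfies this condition.
\end{proof}

\begin{rmk}\label{rmk3.1}
The lemma says that the translates $\pi^n+G$, glued along $G_K$, have the
N\'eron mapping property. The identity component of this model is $G$.
\end{rmk}

Let $A$ be the log affine line over $S$, that is, $\Spec R[t]$ with the log
structure generated by $\pi$ and $t$. A morphism $U\to A$ in $(\mr{fs}/S)$ is
the same as a section of $\mc{M}_U$, namely the pull-back of $t$.

\begin{lem}\label{lem3.2}
Let $V$ be either a smooth $R$-scheme or $A$, and let $j:V^\circ\to V$ be the
open subscheme of $V_K$ on which the log structure is trivial. Then the
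restriction map $G_{\log}(V)\to G_{\log}(V^\circ)=G_K(V^\circ)$ is injective.
\end{lem}

\begin{proof}
By \eqref{eq2.1} it is enough to prove this with $B$ and $\Gml$ in place of
$G_{\log}$. For $B$ it holds because $V$ is reduced, $V^\circ$ is dense and $B$
is separated. For $\Gml$, note that $V$ is regular and its log structure is that
of the normal crossings divisor $\pi=0$, respectively $\pi t=0$. Thus
$\mc{M}_V=\mc{O}_V\cap j_*\mc{O}_{V^\circ}^\times$, and so
$\mc{M}_V^{\mr{gp}}\subset j_*\mc{O}_{V^\circ}^\times$.
\end{proof}

Every homomorphism $f:G\to G'$ maps $T$ into $T'$, since $\Hom(T_K,B'_K)=0$. It
therefore induces a homomorphism $f_{\log}:G_{\log}\to G'_{\log}$.

\begin{prop}\label{prop3.1}
The following maps are bijective:
\begin{enumerate}[(1)]
\item $G_{\log}(S)\to G(K)$;
\item $\Hom(G,G')\to\Hom(G_{\log},G'_{\log})\to\Hom(G_K,G'_K)$.
\end{enumerate}
\end{prop}

\begin{proof}
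(1) The map is injective by Lemma \ref{lem3.2}. Its image contains $G(R)$, and
it contains every $\pi^n$ because $\pi\in\Gml(S)$. So it is surjective by Lemma
\ref{lem3.1} with $V=S$.

(2) The composite is injective because $G$ is flat and $G'$ is separated. Let
$f_K:G_K\to G'_K$ be a homomorphism. Applying Lemma \ref{lem3.1} to $G'$ with
$V=G$, we write $f_K=f+\pi^n$ for a morphism of $R$-schemes $f:G\to G'$.
Evaluation at the origin gives $\pi^n=-f(0)\in G'(R)$. Hence $n=0$, by the
uniqueness in Lemma \ref{lem3.1} for $V=S$. So $f$ extends $f_K$, and it is a
homomorphism because $f_K$ is one. The composite is therefore bijective.

It remains to show that the second map is injective. Let
$\varphi:G_{\log}\to G'_{\log}$ satisfy $\varphi_K=0$. By Lemma \ref{lem3.2} for
$G'$, the map $\varphi$ kills $G_{\log}(V)$ for $V=G$ and for $V=A$. The case
$V=G$, applied to the point $\mr{id}_G$, gives $\varphi|_G=0$. The case $V=A$
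shows that the restriction of $\varphi$ to any factor $\Gml$ of $T_{\log}$ kills
$t\in\Gml(A)$. It then kills every pull-back of $t$, that is, every section of
$\mc{M}_U$ for every $U$ in $(\mr{fs}/S)$. A section of $\mc{M}_U^{\mr{gp}}$ is
\'etale locally a quotient of two sections of $\mc{M}_U$, so
$\varphi|_{T_{\log}}=0$. Since $G$ and $T_{\log}$ generate $G_{\log}$, we get
$\varphi=0$.
\end{proof}

\begin{cor}\label{cor3.1}
The functor $M\mapsto M_K$ is an equivalence from standard k\'et log 1-motives
over $S$ to standard 1-motives over $K$.
\end{cor}

\begin{proof}
By Proposition \ref{prop3.1} (1), every homomorphism $\Z^m\to G_K$ extends
uniquely to a homomorphism $\Z^m\to G_{\log}$. This gives essential
surjectivity. Now let $M=[\Z^m\xrightarrow{u}G_{\log}]$ and
$M'=[\Z^{m'}\xrightarrow{u'}G'_{\log}]$, and consider a morphism $M_K\to M'_K$.
Its component $f_{-1}$ of degree $-1$ is an integer matrix. Its component of
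degree $0$ extends uniquely to $f_0:G_{\log}\to G'_{\log}$ by Proposition
\ref{prop3.1} (2). The maps $f_0u$ and $u'f_{-1}$ from $\Z^m$ to $G'_{\log}$
have the same generic fiber, so they are equal by Proposition \ref{prop3.1} (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm3.1}}

Let $L/K$ be tame Galois with group $\Gamma$. Sheaves glue along covers in any
site. So by (F2), a sheaf over $S$ is the same as a sheaf $F$ over $S_L$ with a
descent datum, that is, with isomorphisms $\gamma^*F\to F$ for $\gamma\in\Gamma$
satisfying the cocycle condition. On generic fibers this is the usual Galois
descent from $L$ to $K$. Note that each $\gamma^*$ preserves standard objects.

\begin{proof}[Proof of Theorem \ref{thm3.1}]
The functor is well defined by Subsection \ref{subsec2.3}.

Step 1: Full faithfulness. Given $M$ and $M'$, Proposition \ref{prop2.1}
provides an $L$ such that both are standard over $S_L$. Descent and Corollary
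\ref{cor3.1} give
\[
\Hom(M,M')=\Hom(M_{S_L},M'_{S_L})^\Gamma
=\Hom(M_L,M'_L)^\Gamma=\Hom(M_K,M'_K).
\]

Step 2: Essential surjectivity. Let $M_K$ be a tamely ramified strict 1-motive.
By Lemma \ref{lem2.2} there is an $L$ such that $M_L$ is standard. By Corollary
\ref{cor3.1}, $M_L$ is the generic fiber of a standard
$N=[Y'\xrightarrow{u'}G'_{\log}]$ over $S_L$. By the same corollary, the
canonical descent datum on $M_L$ extends uniquely to isomorphisms
$\theta_\gamma:\gamma^*N\to N$, and these satisfy the cocycle condition.

By Proposition \ref{prop3.1} (2), the component of degree $0$ of $\theta_\gamma$
is induced by an isomorphism $\gamma^*G'\to G'$, which respects the tori. So the
descent datum on $G'_{\log}$ restricts to the subsheaves $T'\subset G'$ and
passes to $B'=G'/T'$. Descending $Y'$ and these sheaves, we obtain a sheaf $Y$
and an exact sequence
\[
0\to T\to G\to B\to0
\]
over $S$. Since $S_L\to S$ is a k\'et cover, $Y$ is a k\'et lattice, $T$ a k\'et
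torus and $B$ a k\'et abelian scheme, by definition. The formation of $G_{\log}$
is functorial and commutes with base change, so $G_{\log}$ is the descent of
$G'_{\log}$. Finally $u'$ commutes with the $\theta_\gamma$, so it descends to
$u:Y\to G_{\log}$.

We have constructed a k\'et log 1-motive $M^{\log}=[Y\xrightarrow{u}G_{\log}]$.
Its generic fiber is the descent of $M_L$ along the canonical datum, which is
$M_K$.
\end{proof}

\begin{rmk}
Two special cases treated in \cite{zha} can be read off from Step 2. If $Y_K$
and the torus of $G_K$ vanish, so do $Y$ and $T$. This gives the equivalence
between k\'et abelian schemes and tamely ramified abelian varieties with
potentially good reduction \cite[Thm.~3.2]{zha}. If $Y_K$ and $G_K$ have good
reduction, we may take for $Y'$ and $G'$ the base changes of their models over
$R$. By uniqueness the descent data are then the canonical ones, so $Y$ and $G$
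are these classical models, as in \cite[Cor.~3.1]{zha}.
\end{rmk}

\end{document}
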